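\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ssm}{\smallsetminus}

\begin{document}

\title{Curve distance and finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a degree $n$ cover of a surface shrinks distances in the curve graph by a factor of at most $Cn$, where $C$ is an absolute constant. Earlier bounds grew with the topology of the base surface. The linear dependence on $n$ is optimal, but for many covers $n$ can be replaced by a much smaller number determined by the monodromy. We prove the same estimate for the Hempel distance of a Heegaard splitting lifted to a finite cover. As a corollary, a lower bound on the distance of a splitting determines the Heegaard genus of all covers of small degree.
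\end{abstract}

\maketitle

\section{Introduction}

Let $p\colon\Sigma\to S$ be a covering map of finite degree $n$ between connected orientable surfaces of finite type, where $S$ has complexity $\xi(S)\ge 2$. Write $d_S$ and $d_\Sigma$ for distance in the two curve graphs, as defined in Section~\ref{distance}. A component of the preimage of a curve $a\subset S$ is called an {\it elevation} of $a$. The group $\Gamma=\pi_1(S)$ acts transitively, on the right, on the set $\Omega$ of sheets of $p$.

\begin{definition}\label{width}
A subset $X\subset\Gamma$ is {\it spanning} if the elements $x^{-1}x'$, for $x,x'\in X$, generate $\Gamma$. The {\it width} $w(p)$ of the cover is the least $w\ge1$ such that $\omega X_1\cdots X_{w-1}=\Omega$ for every $\omega\in\Omega$ and all spanning sets $X_1,\dots,X_{w-1}$.
\end{definition}

The width is at most the degree $n$, by Lemma~\ref{width bounds}. Our main result is the following.

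\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every cover $p$ as above, all distinct curves $a,b\subset S$ and all elevations $\tilde a,\tilde b$ of them,
\[
\frac{d_S(a,b)}{C\,n}\ \le\ \frac{d_S(a,b)}{C\,w(p)}\ \le\ d_\Sigma(\tilde a,\tilde b)\ \le\ d_S(a,b).
\]
\end{theorem}

Rafi and Schleimer~\cite{RS} proved that taking elevations is a quasi-isometric embedding of curve graphs, and Tang~\cite{Tang} gave a second proof using hyperbolic $3$-manifolds. In both proofs the constants depend on the topology of the surfaces. The best estimate we know of is due to Aougab, Patel and Vlamis~\cite{APV}. Their lower bound has denominator $n\,A(|\chi(S)|)$, where $A$ is a polynomial.

Several other constants attached to curve graphs are known not to depend on the surface. This is so for the hyperbolicity constant~\cite{Aougab,Bowditch,CRS,HPW}, the bounded geodesic image constant~\cite{Webb} and the quasiconvexity constant of disk sets~\cite{Vokes}. To our knowledge the same question for covers has been open, even for double covers. Theorem~\ref{main} settles it. The remaining factor $n$ is needed on every closed surface of genus at least three (Proposition~\ref{sharp}).

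For particular covers the width gives a much better bound than the degree. For example, if $p$ is regular with deck group $\mathrm{SL}_2(\mathbb F_q)$, $q$ prime, then $w(p)$ is bounded by a fixed polynomial in $\log n$ (Remark~\ref{examples}). The theorem also extends to branched covers such as the hyperelliptic cover (Corollary~\ref{branched}).

The method applies to disk sets as well as to single curves. Let $d(S)$ denote the Hempel distance of a Heegaard surface $S$.

\begin{theorem}\label{heegaard}
There is an absolute constant $C$ with the following property. Let $S$ be a Heegaard surface of genus $g\ge2$ in a closed orientable $3$-manifold $M$. Let $\Sigma$ be its preimage in a connected finite cover $M'$ of $M$, and let $p\colon\Sigma\to S$ be the induced cover. Then
\[
\frac{d(S)}{C\,w(p)}-1\ \le\ d(\Sigma)\ \le\ d(S).
\]
\end{theorem}

This can be combined with the following result.

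\begin{theorem*}[Scharlemann--Tomova~\cite{ST}]
If $P$ and $Q$ are Heegaard surfaces of a closed orientable $3$-manifold and $d(P)>2\,\mathrm{genus}(Q)$, then $Q$ is isotopic to $P$ or to a stabilization of $P$.
\end{theorem*}

It follows that if $M'\to M$ has degree $n$ and $d(S)>Cn\,(2n(g-1)+3)$, then $M'$ has Heegaard genus exactly $n(g-1)+1$, and $\Sigma$ is its only Heegaard surface of that genus.

\begin{question}\label{constant}
Does $d_S(a,b)\le (n+C')\,d_\Sigma(\tilde a,\tilde b)$ hold for some absolute constant $C'$?
\end{question}

\begin{remark}
By Proposition~\ref{sharp}, a positive answer would be optimal up to the value of $C'$. Our argument gives the right order of growth in $n$, but it does not answer Question~\ref{constant}.
\end{remark}

The key idea comes from the work of Johnson and Moriah~\cite{JM} on highly twisted plats, which is related to the nesting argument of Masur and Minsky~\cite{MM1}. In~\cite{JM} a loop that covers part of the train track in one row covers more of the track in each further row. After a number of rows proportional to the width of the plat it covers the whole track, and it then forces every disjoint loop to be almost carried. Here the sheets of the cover play the part of the columns of the plat. An arbitrary pair of curves comes with no rows and no twisting, so we have to construct the rows, and to do so at a cost in distance that is independent of $S$.

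Sections~\ref{distance} and~\ref{covers} contain the definitions and the estimates for the width. Section~\ref{upper} gives the upper bounds and the examples. In Section~\ref{returns} we study curves made from arcs of $a$ and $b$, which are variants of the unicorn arcs and bicorn curves of~\cite{HPW,PS}. In Section~\ref{gates} we use them to build the rows, which we call gates. Section~\ref{stepping} follows a path in the curve graph of $\Sigma$ through the gates. Section~\ref{waves} treats meridians and ends with the proofs of the two theorems.

\section{Curve distance}\label{distance}

A surface is obtained from a closed connected orientable surface of genus $g$ by removing $r\ge0$ points. Its {\it complexity} is $\xi=3g-3+r$.

\begin{definition}
A {\it curve} is an isotopy class of simple closed curves that bound neither a disk nor a once-punctured disk. The {\it curve graph} has a vertex for each curve, and an edge for each pair of distinct curves with disjoint representatives. Edges have length one.
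\end{definition}

\begin{definition}
A {\it meridian} of a handlebody $V$ is a curve in $\partial V$ that bounds a disk in $V$. The set of meridians is denoted by $\DD(V)$. The {\it Hempel distance}~\cite{Hempel} of a Heegaard splitting $V\cup_S W$ is $d(S)=d_S(\DD(V),\DD(W))$.
\end{definition}

We write $i(x,y)$ for geometric intersection number. The lower bounds use one outside estimate, a weak form of a theorem of Aougab. Bowditch~\cite{Bowditch} proves an estimate of the same kind.

\begin{theorem}[{\cite[Theorem 1.2]{Aougab}}]\label{aougab}
There is a number $\xi_0$ such that if $\xi(S)>\xi_0$ and $d_S(x,y)\ge k\ge3$, then $i(x,y)\ge\xi(S)^{(k-2)/4}$.
\end{theorem}

For the rest of the paper put $\kappa=6|\chi(S)|+6$. Note that $\kappa\ge18$.

\begin{corollary}\label{delta}
There is an absolute constant $\delta\ge2$ such that $i(x,y)\le\kappa^7$ implies $d_S(x,y)\le\delta$.
\end{corollary}

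\begin{proof}
If $\xi>\max(\xi_0,8)$ then $\kappa\le6\xi+12\le\xi^2$, and Theorem~\ref{aougab} gives $d_S(x,y)\le58$. Only finitely many surfaces remain. On each of them the curve graph is connected, and up to homeomorphism there are finitely many pairs of curves with $i(x,y)\le\kappa^7$.
\end{proof}

\section{Covers}\label{covers}

Give $S$ a complete hyperbolic metric of finite area. Write $S=\Gamma\backslash\HH$ and $\Sigma=\Lambda\backslash\HH$, so that $\Lambda<\Gamma$ has index $n$ and $\Omega=\Lambda\backslash\Gamma$. We represent curves by geodesics. A {\it line} is a complete geodesic in $\HH$. A {\it lift} of a curve or an arc is a component of its preimage in $\HH$.

Two distinct lines cross at most once. So if a line crosses three disjoint lines, the middle one separates the other two. We also have the following.

\begin{lemma}\label{trap}
Let $\ell,\ell'$ be disjoint lines, and let $\beta_1,\beta_2$ be disjoint lines that cross both. If a line is disjoint from $\beta_1$ and $\beta_2$ and meets $\ell$ between them, then it crosses $\ell'$ between them.
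\end{lemma}

\begin{proof}
The line enters the quadrilateral bounded by the four given lines through the side on $\ell$. It can leave only through the side on $\ell'$.
\end{proof}

The {\it monodromy group} of $p$ is the image of $\Gamma$ in the symmetric group of $\Omega$. Let $\Delta$ be the largest diameter of an undirected Cayley graph of this group, taken over all generating sets.

\begin{lemma}\label{width bounds}
The width satisfies $w(p)\le n$ and $w(p)\le1+\lceil2\Delta\log_2n\rceil$.
\end{lemma}

\begin{proof}
Let $A\subset\Omega$ be proper and nonempty, let $X$ be spanning, and fix $x_0\in X$. The elements $s=xx_0^{-1}$, for $x\in X$, generate $\Gamma$. For each of them
\[
|AX|\ \ge\ |Ax\cup Ax_0|\ =\ |A|+|As\ssm A|.
\]
By transitivity some $s$ does not preserve $A$. Hence $|AX|>|A|$, which gives $w(p)\le n$.

For the second bound we use a standard expansion argument, as in~\cite{BS}. Put $t=|A|/n$. The function $q\mapsto|Aq\ssm A|$ on the monodromy group is subadditive, is invariant under inversion, and has mean $nt(1-t)$. So some $s$ has $|As\ssm A|\ge nt(1-t)/\Delta$. If $t'=|AX|/n$ is less than $1$, then
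\[
\frac{t'}{1-t'}\ \ge\ \frac{t}{1-t}\cdot\frac{1+(1-t)/\Delta}{1-t/\Delta}\ \ge\ \Bigl(1+\frac1\Delta\Bigr)\frac{t}{1-t}.
\]
For proper nonempty sets the ratio $t/(1-t)$ lies between $1/(n-1)$ and $n-1$. It at least doubles every $\Delta$ steps. So the set cannot still be proper after $\lceil2\Delta\log_2n\rceil$ steps.
\end{proof}

\begin{remark}\label{examples}
Helfgott~\cite{Helfgott} proved that every Cayley graph of $\mathrm{SL}_2(\mathbb F_q)$, $q$ prime, has diameter $O((\log q)^c)$, with absolute constants. Regular covers with this deck group therefore have width $O((\log n)^{c+1})$. The mod $q$ homology cover of a closed surface of genus $g$ has degree $q^{2g}$. It has $\Delta\le gq$, because every generating set contains a basis, so its width is $O(g^2q\log q)$.
\end{remark}

\section{Upper bound}\label{upper}

\begin{lemma}\label{upper bound}
In Theorem~\ref{main} we have $d_\Sigma(\tilde a,\tilde b)\le d_S(a,b)$. In Theorem~\ref{heegaard} we have $d(\Sigma)\le d(S)$.
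\end{lemma}

\begin{proof}
Any elevations of two disjoint curves are disjoint. So choosing an elevation of each vertex turns a path into a path of the same length. Elevations of meridians are meridians.
\end{proof}

The next result shows how much a cover can shorten a path. Cyclic covers were used in a similar way by Baik, Kim and Wu~\cite{BKW}. The geodesic is built by the usual extension argument, as in~\cite{IJK}.

\begin{proposition}\label{sharp}
Let $S$ be closed of genus at least three, and let $n,k\ge1$. There are a cyclic cover of degree $n$ and curves $a,b\subset S$ with elevations $\tilde a,\tilde b$ such that $d_S(a,b)=nk$ and $d_\Sigma(\tilde a,\tilde b)\le k$.
\end{proposition}

\begin{proof}
We construct homologous nonseparating curves $c_0,c_1,\dots$, with consecutive curves disjoint, such that $d_S(c_0,c_j)=j$. Start with a bounding pair $c_0,c_1$. Given $c_0,\dots,c_j$, let $Y=S\ssm c_j$. Choose two curves in $Y$ that fill $Y$ and separate $S$. The product of a positive twist about one and a negative twist about the other is a pseudo-Anosov map $\varphi$ of $Y$ that acts trivially on $H_1(S)$.

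Put $c_{j+1}=\varphi^t(c_{j-1})$. As $t$ grows, the projections of $c_0$ and $c_{j+1}$ to the curve graph of $Y$ become arbitrarily far apart~\cite{MM1}. The bounded geodesic image theorem~\cite[Theorem 3.1]{MM2} says that once they are far enough apart, every geodesic from $c_0$ to $c_{j+1}$ has a vertex that misses $Y$. That vertex must be $c_j$. So $d_S(c_0,c_{j+1})=j+1$.

Consider the infinite cyclic cover dual to the common homology class. The elevations of each $c_j$ form a sequence $c_j^{(s)}$, $s\in\mathbb Z$, and each of them separates the two ends. Every elevation of $c_{j+1}$ lies between two consecutive elevations of $c_j$. By induction, every elevation of $c_{j+n}$ lies between $c_j^{(s)}$ and $c_j^{(s+n)}$ for some $s$. So in the cyclic cover of degree $n$, every elevation of $c_{j+n}$ is disjoint from some elevation of $c_j$. Take $a=c_0$ and $b=c_{nk}$, and apply this $k$ times.
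\end{proof}

\section{Returns}\label{returns}

In this section and the next, $a$ and $b$ are multicurves in $S$ that intersect and have no common component.

An {\it interval} is a closed arc or a point $I\subset a$ that meets $b$. Put $N(I)=|I\cap b|$. A {\it return} to $I$ is a path along $b$ from one point of $I\cap b$ to the next. If a component of $b$ meets $I$ only once, that whole component is a return. Up to direction there are $N(I)$ returns.

A choice of lift $\tilde I$ identifies $\pi_1(S,I)$ with $\Gamma$. A return that lifts to a segment from $x\tilde I$ to $x'\tilde I$ represents $x^{-1}x'$. This element is nontrivial, because a lift of $b$ meets each lift of $a$ at most once.

\begin{definition}
An {\it $I$-curve of length $L$} is a curve that is homotopic to a closed path made of subarcs of $I$ and at most $L$ returns to $I$.
\end{definition}

\begin{lemma}\label{I-curves}
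Let $I$ be an interval.
\begin{enumerate}
\item Two $I$-curves of lengths $L$ and $L'$ have intersection number at most $LL'$.
\item From any two consecutive returns to $I$ one can form an $I$-curve of length $2$, using each return at most once.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), thicken $I$ to a disk and replace the returns used by disjoint parallel copies. Inside the disk the two closed paths consist of at most $L$ and $L'$ chords, and two chords cross at most once.

For (2), collapse $I$ to a point, so that the two returns become simple loops $x$ and $y$. We are done unless both are peripheral. In that case they are not components of $b$, so they are distinct and meet only at the base point.

They do not lie in a common parabolic subgroup. Otherwise a lift of $b$ would cross three translates of one lift of $a$ under such a subgroup. In a half-plane model these translates are disjoint semicircles of equal radius, and none of them separates the other two.

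Since $x$ and $y$ separate $S$, a regular neighborhood of $x\cup y$ is a pair of pants. By the previous paragraph it does not lie in a once-punctured disk. So two of its boundary curves bound once-punctured disks outside it. The third is $xy^{\pm1}$. It bounds a twice-punctured disk, and it is essential because $\xi(S)\ge2$.
\end{proof}

For each interval $I$ fix an $I$-curve $c(I)$ of length $2$. By Lemma~\ref{I-curves}(1) and Corollary~\ref{delta}, it is within distance $\delta$ of every $I$-curve of length $2\kappa^6$.

\begin{lemma}\label{shrink}
If $I'\subset I$ are intervals and $N(I)\le\kappa^6N(I')$, then $d_S(c(I),c(I'))\le2\delta$.
\end{lemma}

\begin{proof}
Orient $b$. Each point of $I'\cap b$ starts a pair of consecutive returns to $I'$. Counted with multiplicity, these $N(I')$ pairs contain at most $2N(I)$ returns to $I$. So some pair contains at most $2\kappa^6$ of them. The $I'$-curve formed from this pair by Lemma~\ref{I-curves}(2) is an $I$-curve of length $2\kappa^6$. It is within $\delta$ of both $c(I)$ and $c(I')$.
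\end{proof}

\begin{lemma}\label{generate}
Let $I'\subset I$ be intervals with $d_S(c(I),c(I'))>3\delta$, and let $J$ be a pair of consecutive returns to $I'$. Then $J$ consists of at least six returns to $I$, and these returns generate $\pi_1(S,I)$.
\end{lemma}

\begin{proof}
Let $z'$ be the $I'$-curve formed from $J$. If $J$ consisted of fewer than six returns to $I$, then $z'$ would be an $I$-curve of length $5$. It would be within $\delta$ of both $c(I)$ and $c(I')$, contrary to the hypothesis.

Let $z$ be the $I$-curve formed from two consecutive returns to $I$ in $J$. Both $z$ and $z'$ are homotopic into a regular neighborhood $U$ of the connected graph $I\cup J$. If a component of $\partial U$ were essential, then $d_S(z,z')\le2$, and so $d_S(c(I),c(I'))\le2\delta+2\le3\delta$. Hence each component of $\partial U$ bounds a disk or a once-punctured disk. That disk cannot contain $U$, because $z$ is essential. So the complement of $U$ consists of disks and once-punctured disks, and $\pi_1(U)\to\pi_1(S)$ is onto.
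\end{proof}

\section{Gates and covering}\label{gates}

\begin{definition}
A {\it gate} is an ordered pair $G=(\ell,\ell')$ of distinct lifts of $a$. A line {\it runs through} $G$ if it crosses both $\ell$ and $\ell'$. A gate $G'$ {\it covers} a gate $G$ if there is a spanning set $X\subset\Gamma$ such that every line that runs through $G'$ also runs through $xG$ for all $x\in X$.
\end{definition}

\begin{proposition}\label{chain}
For some $m\ge0$ there are intervals
\[
I_0\supset I_1'\supset I_1\supset\dots\supset I_m'\supset I_m
\]
and gates $G_1,\dots,G_m$ with the following properties.
\begin{enumerate}
\item The curve $c(I_0)$ is within $\delta$ of a component of $a$, and $c(I_m)$ is within $4\delta$ of a component of $b$.
\item For $1\le j\le m$, we have $d_S(c(I_{j-1}),c(I_j))\le7\delta$ and $d_S(c(I_j'),c(I_j))\le2\delta$.
\item The first line of $G_j$ contains a lift $\tilde I_j$ of $I_j$. Every lift of $b$ that meets $\tilde I_j$ runs through $G_j$, and its segment between the two lines of $G_j$ consists of six lifted returns to $I_j'$.
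\item For $1\le j<m$, the gate $G_{j+1}$ covers $G_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a component of $a$ that meets $b$, and let $I_0$ contain all of its intersections with $b$. Then $c(I_0)$ meets that component at most twice, so it is within $\delta$ of it.

Suppose $I_{j-1}$ is defined. If $c(I_{j-1})$ is within $4\delta$ of a component of $b$, put $m=j-1$ and stop. Otherwise shrink $I_{j-1}$, losing one point of $b$ at a time. By Lemma~\ref{shrink} each step moves the associated curve by at most $2\delta$. When one point is left, the associated curve is within $\delta$ of a component of $b$, and so it is more than $3\delta$ from $c(I_{j-1})$. Thus there is a first interval $I_j'$ in this process with
\begin{equation}\label{step}
3\delta<d_S(c(I_{j-1}),c(I_j'))\le5\delta .
\end{equation}

Fix a lift $\tilde I_j'$, lying on a line $\ell$, and fix a side of $\ell$. Follow each lift of $b$ through $\tilde I_j'$ into that side for six returns to $I_j'$. Call the sequence of six lifts of $I_j'$ that it reaches its {\it itinerary}.

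We count itineraries. After thickening $I_j'$ to a disk, the returns are disjoint essential arcs in a surface of Euler characteristic $\chi(S)-1$. They fall into at most $3|\chi(S)|+3$ isotopy classes, and so into at most $\kappa$ oriented classes. The oriented class of a return, together with the lift of $I_j'$ where it starts, determines the lift where it ends. So there are at most $\kappa^6$ itineraries.

Choose an itinerary shared by at least $N(I_j')/\kappa^6$ lifts of $b$. Let $\tilde I_j$ be the smallest segment of $\tilde I_j'$ that meets all these lifts, and let $I_j$ be its image in $S$. Let $\ell'$ be the line that contains the last term of the itinerary, and put $G_j=(\ell,\ell')$. Property (2) follows from \eqref{step} and Lemma~\ref{shrink}. Since $N(I_j)<N(I_{j-1})$, the construction terminates, and (1) holds.

For (3) we show that every lift $\beta$ of $b$ through $\tilde I_j$ has the chosen itinerary. This is true for the lifts $\beta_1,\beta_2$ through the ends of $\tilde I_j$. Suppose $\beta$ lies between them, and let $Q$ be the quadrilateral bounded by $\beta_1,\beta_2,\ell,\ell'$. By Lemma~\ref{trap}, $\beta$ meets all six terms of the itinerary. Any further lift of $I_j'$ that meets $Q$ must miss its four sides, and so lies in its interior. The $N(I_j')$ lifts of $b$ that cross this further lift would then all cross $\tilde I_j'$ strictly between $\beta_1$ and $\beta_2$. This is impossible, since only $N(I_j')$ lifts of $b$ meet $\tilde I_j'$ in total. So (3) holds.

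For (4), take a lift $\beta$ of $b$ through $\tilde I_{j+1}$. Its segment $\sigma$ between the two lines of $G_{j+1}$ consists of three pairs of consecutive returns to $I_{j+1}'$. By \eqref{step}, Lemma~\ref{generate} applies to each pair, with $I=I_j$. Let $x_0\tilde I_j,\dots,x_r\tilde I_j$ be the lifts of $I_j$ met by the middle pair, in order. The elements $x_{s-1}^{-1}x_s$ generate $\Gamma$, so $X=\{x_0,\dots,x_r\}$ is spanning.

Let $x\in X$. By (3), $\beta$ runs through $xG_j$, and it gets from $x\tilde I_j$ to the second line of $xG_j$ in six returns to $I_j'$. This takes at most six returns to $I_j$. Each outer pair in $\sigma$ contains at least six returns to $I_j$, so both lines of $xG_j$ meet $\sigma$. Each of these lines is therefore one of the two lines of $G_{j+1}$, or separates them. So every line that runs through $G_{j+1}$ runs through $xG_j$.
\end{proof}

\section{Stepping through the cover}\label{stepping}

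For a curve $\gamma\subset\Sigma$ and a gate $G$, define the set of sheets
\[
A(\gamma,G)=\{\Lambda y\in\Omega:\ \text{some lift of $\gamma$ runs through } yG\}.
\]
This is well defined because the lifts of $\gamma$ are permuted by $\Lambda$. Write $w=w(p)$, and let $G_1,\dots,G_m$ be the gates of Proposition~\ref{chain}.

\begin{lemma}\label{spread}
If $A(\gamma,G_j)$ is nonempty, then $A(\gamma,G_s)=\Omega$ whenever $1\le s\le j-w+1$.
\end{lemma}

\begin{proof}
If $G'$ covers $G$ with spanning set $X$, then a line that runs through $yG'$ runs through $yxG$ for all $x\in X$. Hence $A(\gamma,G)\supset A(\gamma,G')X$. Apply this $j-s\ge w-1$ times, and use Definition~\ref{width}.
\end{proof}

The next lemma corresponds to the fact, used in~\cite{JM}, that a loop disjoint from a covering loop is almost carried.

\begin{lemma}\label{disjoint}
Suppose that $G'$ covers $G$ and that $A(\gamma,G')=\Omega$. If $\gamma'\subset\Sigma$ is a curve disjoint from or equal to $\gamma$, then $A(\gamma',G)$ is nonempty.
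\end{lemma}

\begin{proof}
Let $X$ be the spanning set, and write $G=(\ell,\ell')$. We have $A(\gamma,G)\supset\Omega X=\Omega$, so we may assume that $\gamma'\ne\gamma$. For $y\in\Gamma$, consider the lifts of $\gamma$ that run through $yG$. Let $K_y\subset y\ell$ be the convex hull of the points where they cross $y\ell$. Each $K_y$ is nonempty. Let $Y$ be the union of all the sets $K_y$ and all the lifts of $\gamma$.

Let $y\in\Gamma$ and $x,x'\in X$. Some lift of $\gamma$ runs through $yx^{-1}G'$, and this lift meets both $K_y$ and $K_{yx^{-1}x'}$. The elements $x^{-1}x'$ generate $\Gamma$, so all the sets $K_y$ lie in one component $Y_0$ of $Y$. This component is $\Lambda$-invariant. Since $\Lambda$ is a lattice, $Y_0$ accumulates on the whole circle at infinity.

It follows that a lift $\beta$ of $\gamma'$ meets $Y_0$. It misses every lift of $\gamma$, so it meets some $K_y$, at a point between two lifts of $\gamma$ that run through $yG$. By Lemma~\ref{trap}, $\beta$ runs through $yG$.
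\end{proof}

\begin{corollary}\label{path}
Let $\gamma_0,\dots,\gamma_k$ be a path in the curve graph of $\Sigma$. If $A(\gamma_0,G_j)$ is nonempty and $j>kw$, then $A(\gamma_k,G_{j-kw})$ is nonempty.
\end{corollary}

\begin{proof}
By induction it is enough to treat $k=1$. Lemma~\ref{spread} gives $A(\gamma_0,G_{j-w+1})=\Omega$. Lemma~\ref{disjoint} then shows that $A(\gamma_1,G_{j-w})$ is nonempty.
\end{proof}

\begin{corollary}\label{lower bound}
If $a,b\subset S$ are distinct curves with elevations $\tilde a,\tilde b$, then $d_S(a,b)\le12\delta\,w\,d_\Sigma(\tilde a,\tilde b)$.
\end{corollary}

\begin{proof}
Put $k=d_\Sigma(\tilde a,\tilde b)$, so that $k\ge1$. We may assume that $a$ and $b$ intersect. By Proposition~\ref{chain}, $d_S(a,b)\le(7m+5)\delta$. It is therefore enough to show that $m\le kw$.

Suppose that $m>kw$. Some lift of $b$ runs through $G_m$, and the lifts of $\tilde b$ are $\Gamma$-translates of that line. So $A(\tilde b,G_m)$ is nonempty. By Corollary~\ref{path}, some lift of $\tilde a$ runs through a gate. This is impossible, because lifts of $a$ do not cross one another.
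\end{proof}

\begin{corollary}\label{branched}
Let $\bar p\colon\bar\Sigma\to\bar S$ be a branched cover of closed surfaces whose ramification points are exactly the preimages of a finite set $B$. Suppose that $S=\bar S\ssm B$ has $\xi(S)\ge2$, and let $p\colon\Sigma\to S$ be the restriction of $\bar p$. Then all curves $a,b\subset S$ and all their elevations satisfy
\[
d_S(a,b)\le12\delta\,w(p)\,\bigl(d_{\bar\Sigma}(\tilde a,\tilde b)+1\bigr).
\]
\end{corollary}

\begin{proof}
Every point over $B$ is ramified. So the Riemann--Hurwitz formula shows that $\chi(\bar\Sigma)<0$, and that no component of $\bar\Sigma\ssm p^{-1}(a)$ or of $\bar\Sigma\ssm p^{-1}(b)$ is a disk. Hence $\tilde a$ and $\tilde b$ are essential in $\bar\Sigma$. We may assume that $a\neq b$. If $\tilde a$ and $\tilde b$ are disjoint, Corollary~\ref{lower bound} applies directly.

Otherwise, note that a bigon component of $\bar\Sigma\ssm p^{-1}(a\cup b)$ would map with degree one, so it would give a bigon in $S$. There are none, so $\tilde a$ and $\tilde b$ are in minimal position in $\bar\Sigma$. They are therefore both geodesic for some hyperbolic metric on $\bar\Sigma$. Realize a shortest path from $\tilde a$ to $\tilde b$ in the curve graph of $\bar\Sigma$ by geodesics, and push its intermediate curves off $\bar p^{-1}(B)$. This shows that $d_\Sigma(\tilde a,\tilde b)\le d_{\bar\Sigma}(\tilde a,\tilde b)$, and Corollary~\ref{lower bound} applies again.
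\end{proof}

\section{Meridians and waves}\label{waves}

Let $M=V\cup_SW$ and $M'=V'\cup_\Sigma W'$ be as in Theorem~\ref{heegaard}. The surface $\Sigma$ is connected because $\pi_1(S)\to\pi_1(M)$ is onto. In the lemmas below we assume that $d(S)>20\delta$.

A {\it complete system} for a handlebody of genus $g$ is a family of $g$ disjoint meridians with connected complement. Choose complete systems $a$ for $V$ and $b$ for $W$ that minimize $i(a,b)$, and apply Proposition~\ref{chain} to them.

Cutting $S$ along $a$ gives a planar surface $P$ with $2g$ boundary circles. The arcs of $b$ in $P$ form at most $6g-6<\kappa$ parallel families. We call the rectangle spanned by such a family a {\it band}, and the number of arcs in it the {\it weight} of the band.

Every curve disjoint from $a$ is a meridian of $V$. Let $\mu$ be the least value of $i(u,b)$ over all such curves $u$. Then $\mu>\kappa^7$ by Corollary~\ref{delta}. Call a band {\it heavy} if its weight is at least $\mu/(4\kappa)$. The remaining bands have total weight $L<\mu/4$. Let $H$ be the graph whose vertices are the boundary circles of $P$ and whose edges are the heavy bands.

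All these definitions, and the next two lemmas, have counterparts with the roles of $(a,V)$ and $(b,W)$ exchanged. We write $\mu'$ for the counterpart of $\mu$. The first lemma is a weighted form of Whitehead's cut vertex argument~\cite{Whitehead}.

\begin{lemma}\label{cut vertex}
For every vertex $x$ of $H$, the graph $H-x$ is connected.
\end{lemma}

\begin{proof}
Let $x^*$ be the other boundary circle that comes from the same component of $a$ as $x$. Suppose that $H-x$ has a component $Z$ that does not contain $x^*$. Let $h$ be the total weight of the heavy bands joining $Z$ to $x$.

Take a regular neighborhood of the circles and bands of $Z$. Let $u$ be the component of its frontier that separates $Z$ from $x$. This is an essential curve disjoint from $a$, so
\[
\mu\le i(u,b)\le h+2L.
\]
In particular $h>0$.

Now take a regular neighborhood of $x$, the circles of $Z$, and all heavy bands with both ends on these circles. It is connected. Let $u'$ be the component of its frontier that separates $x$ from $x^*$. Then $i(u',b)\le i(x,b)-h+2L$. Replacing the curve $x$ of $a$ by $u'$ gives another complete system, so minimality gives $h\le2L$. Thus $\mu\le4L$, a contradiction.
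\end{proof}

A {\it bicorn} is a union $\alpha\cup\beta$ of arcs $\alpha\subset a$ and $\beta\subset b$ that have the same two endpoints and are otherwise disjoint. Since $S$ is closed, a bicorn is essential. For any interval $I$, a return to $I$ either is a component of $b$ or forms a bicorn with a subarc of $I$.

\begin{lemma}\label{bicorn}
Let $z=\alpha\cup\beta$ be a bicorn with $d_S(z,\DD(V))>3\delta$. Then $\beta$ meets every interval $I\subset a$ with $N(I)\ge\mu/\kappa^3$.
\end{lemma}

\begin{proof}
Suppose that $\beta$ misses $I$. The arc $\beta$ meets the component of $a$ containing $I$ at least twice, since otherwise $z$ would meet that meridian at most once. Extend $I$ in both directions until it first reaches $\beta$, and call the result $I^*$. The arc $I^*$ and a subarc of $\beta$ form a bicorn $z^*$. By Lemma~\ref{I-curves}(1), with the roles of $a$ and $b$ exchanged, $i(z,z^*)\le1$.

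Choose a curve $u$ disjoint from $a$ with $i(u,b)=\mu$. There are at least $\mu/\kappa^3$ returns to $I^*$, so one of them meets $u$ at most $\kappa^3$ times. It gives an $I^*$-curve $z^{**}$ of length $1$ with $i(z^{**},u)\le\kappa^3$. The curve $z^*$ is also an $I^*$-curve of length $1$, so $i(z^*,z^{**})\le1$. Corollary~\ref{delta} now gives $d_S(z,u)\le3\delta$, a contradiction.
\end{proof}

The preimage of $a$ bounds disks that cut $V'$ into balls, and it cuts $\Sigma$ into $n$ copies of $P$. If a meridian of $V'$ crosses $p^{-1}(a)$, then an outermost disk argument shows that it contains a {\it wave}. This is an essential arc in one copy of $P$ with both ends on the same boundary circle $x$. A wave separates the other boundary circles into two nonempty sets. By Lemma~\ref{cut vertex}, some heavy band joins these two sets. The same statements hold for $W'$ and $b$.

\begin{lemma}\label{ends}
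Suppose that $j\ge1$ and that $c(I_j)$ is at distance more than $6\delta$ from both $\DD(V)$ and $\DD(W)$. Then:
\begin{enumerate}
\item no meridian $\gamma$ of $V'$ has $A(\gamma,G_j)=\Omega$;
\item every meridian $\gamma$ of $W'$ has $A(\gamma,G_j)\ne\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
A return to $I_j$ or to $I_j'$ gives a curve within $3\delta$ of $c(I_j)$. This curve is more than $3\delta$ from both disk sets. In particular it is not a component of $b$, so it is a bicorn.

For (1), let $\sigma$ be a segment of six returns as in Proposition~\ref{chain}(3). Each end of a heavy band is an interval $I$ with $N(I)\ge\mu/(4\kappa)$. By Lemma~\ref{bicorn}, the third return in $\sigma$ meets both ends of every heavy band. So the image of $\sigma$ in $S$ contains an arc of every heavy band.

A line that runs through $G_j$ crosses every lift of $a$ that meets $\sigma$. Hence, if $A(\gamma,G_j)=\Omega$, then in every copy of $P$ the curve $\gamma$ has an arc parallel to each heavy band. A wave of $\gamma$ would cross one of these arcs. Since $\gamma$ is simple and crosses $p^{-1}(a)$, it is not a meridian of $V'$.

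For (2) we use the heavy bands of $a$ in the surface $S$ cut along $b$. We claim that such a band has an end $J\subset b$, with a lift $\tilde J$, such that some lift of $\gamma$ crosses every lift of $a$ that meets $\tilde J$.

Suppose first that $\gamma$ is an elevation of a component of $b$. By Lemma~\ref{cut vertex} that component contains an end of a heavy band, and the claim follows. Otherwise $\gamma$ either contains a wave, or lies in one piece of $\Sigma$ cut along $p^{-1}(b)$ and separates its boundary circles. In both cases Lemma~\ref{cut vertex} gives a heavy band that the wave or the curve must cross, and whose ends it does not meet. Being geodesic, it passes through this band from one side to the other and crosses all of its arcs. This proves the claim.

The arc $J$ meets $a$ in at least $\mu'/(4\kappa)>13$ points. So it contains thirteen disjoint subarcs, each meeting $a$ in at least $\mu'/(104\kappa)\ge\mu'/\kappa^3$ points. Apply the counterpart of Lemma~\ref{bicorn} to a bicorn given by a return to $I_j$. It shows that each of the thirteen subarcs meets $I_j$.

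At the seventh point of $J\cap I_j$, the arc $J$ therefore continues for at least six returns to $I_j$ in each direction. By Proposition~\ref{chain}(3), $\tilde J$ meets both lines of a translate of $G_j$. By the claim, a lift of $\gamma$ runs through that translate.
\end{proof}

\begin{corollary}\label{heegaard lower}
Every Heegaard surface $S$ as in Theorem~\ref{heegaard} satisfies $d(S)\le33\delta\,w\,(d(\Sigma)+1)$.
\end{corollary}

\begin{proof}
We may assume that $d(S)>20\delta$. Let $j_0$ be the least index for which $c(I_{j_0})$ is more than $6\delta$ from $\DD(V)$. Let $j_1$ be the greatest index for which $c(I_{j_1})$ is more than $6\delta$ from $\DD(W)$. By parts (1) and (2) of Proposition~\ref{chain}, these indices exist, $j_0\ge1$, and
\[
d_S(c(I_{j_0}),\DD(V))\le13\delta,\qquad d_S(c(I_{j_1}),\DD(W))\le13\delta .
\]
Since $d(S)>20\delta$, both indices satisfy the hypothesis of Lemma~\ref{ends}, and $j_0\le j_1$. Moreover $d(S)\le26\delta+7\delta(j_1-j_0)$.

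Put $k=d(\Sigma)$, and let $\gamma_0,\dots,\gamma_k$ be a path from $\DD(W')$ to $\DD(V')$. By Lemma~\ref{ends}(2), $A(\gamma_0,G_{j_1})$ is nonempty. If $j_1-j_0\ge(k+1)w$, then Corollary~\ref{path} and Lemma~\ref{spread} give $A(\gamma_k,G_{j_0})=\Omega$. This contradicts Lemma~\ref{ends}(1). Hence $j_1-j_0<(k+1)w$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{heegaard}]
Take $C=33\delta$. The upper bounds are Lemma~\ref{upper bound}. The lower bounds are Corollaries~\ref{lower bound} and~\ref{heegaard lower}, and $w(p)\le n$ by Lemma~\ref{width bounds}.
\end{proof}

\end{document}
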